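\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{nt}{Remark}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\alb}{alb}
\newcommand{\co}{\mathcal O}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
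\newcommand{\cn}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\title{Darboux transformations and the Albanese dimension of commutative rings of partial differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurke and Zheglov proved that an elliptic commutative ring of partial differential operators in two variables, of rank one and with constant symbols, is a Darboux transformation of a ring with constant coefficients if its normalisation is a polynomial ring. For an arbitrary elliptic commutative ring, of any rank and in any number $n$ of variables, we find the least number of variables on which the coefficients of a Darboux transformation can depend. It equals $n$ minus the number of independent first order elements in the normalisation of the centraliser. For a maximal ring the principal symbols determine this number up to an error bounded by the Albanese dimension of the spectral variety. In rank one the number itself is at most the Albanese dimension, and it vanishes exactly when the spectral variety is rational. Examples show that the bounds are sharp, that the number is not a birational invariant, and that ellipticity cannot be omitted.
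\end{abstract}

\section{Introduction}

\subsection{}

This paper is about simplifying a commutative ring of partial differential operators (PDOs) by a Darboux transformation. The ground field $k$ is algebraically closed of characteristic zero, except in remark \ref{fields}, and $D=k[[x_1,\dots,x_n]][\partial_1,\dots,\partial_n]$.

A commutative ring $B\subset D$ of dimension $n$ is a quantum completely integrable system in the sense of \cite{BEG}. Its spectral variety is $\Spec B$. Its rank is the dimension of the space of common eigenfunctions at a general point of $\Spec B$. We call $B$ elliptic if the principal symbols of its operators of positive order, taken at $x=0$, have no common zero in $\mathbb P^{n-1}$. A Darboux transformation of $B$ is a ring of PDOs of the form $SBS^{-1}$, where $S$ is a nonzero PDO. As usual, the new coefficients are allowed to have poles.

For $n=1$ the rings of rank one are described by Krichever's theory \cite{Kr}, and those with a rational spectral curve are Darboux transformations of rings with constant coefficients (cf.\ \cite{SW}). In several variables Darboux transformations relate the Calogero--Moser rings of \cite{ChV} to constant coefficients. They were used by Berest and Kasman \cite{BK} to construct new rings. Berest and Chalykh \cite{BC} gave a criterion for the existence of an intertwining operator and applied it to deformed Calogero--Moser operators. The geometry of spectral varieties is studied in \cite{KOZ}, \cite{KZ}, \cite{BZ}, and the corresponding Schur--Sato theory is extended to all $n$ in \cite{Zh}.

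Our starting point is the following theorem of Kurke and Zheglov \cite[Th.~3.3]{KZ}. Let $n=2$, and let $B$ be elliptic, of rank one and with constant principal symbols. If the normalisation of $B$ is a polynomial ring, then $B$ is a Darboux transformation of a ring with constant coefficients. The same paper characterises the rings in two variables that contain $\partial_1$ (\cite[Th.~4.1]{KZ}, see also \cite{KuZ}). Both results concern special cases of one question: {\it how many variables can be removed from the coefficients of $B$?}

\subsection{}

We answer this question for all elliptic rings. There is no restriction on $n$ or on the rank, and the symbols need not be constant.

Let $e(B)$ be the least number of variables on which the coefficients of a Darboux transformation of $B$ depend, in suitable formal coordinates. Let $Z$ be the centraliser of $B$. It is the unique maximal commutative ring containing $B$. Order and symbol are defined for quotients of operators, hence on the normalisation $\bar B$. Let $u(B)$ be the dimension of the space of symbols of first order elements of $\bar B$. We prove (theorem \ref{elimination}) that
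\begin{equation}\label{main1}
e(B)=n-u(Z).
\end{equation}
First order elements of the normalisation are in general not differential operators. The theorem turns all of them into derivations at once, while the elements of $B$ remain differential operators.

The second result shows that such elements exist for geometric reasons. Let $d(B)$ be the number of independent vector fields that are quotients of symbols of operators from $B$. Let $a(B)$ be the Albanese dimension of $\Spec B$, that is, the dimension of the Albanese image of a smooth projective model. We prove (theorem \ref{albanese}) that
\begin{equation}\label{main2}
d(B)-a(B)\le u(B)\le d(B).
\end{equation}
Thus $e(B)=n-d(B)$ for a maximal ring of any rank whose normalisation is a polynomial ring, or more generally has irregularity zero.

In rank one $d(B)=n$, and we get
\begin{equation}\label{main3}
e(B)\le a(B).
\end{equation}
The case $a(B)=0$ contains the theorem of Kurke and Zheglov and turns it into a criterion (theorem \ref{rankone}). A rank one elliptic ring is a Darboux transformation of a ring with constant coefficients if and only if its spectral variety has irregularity zero. That the normalisation is a polynomial ring is then a conclusion. It also follows that for $n\ge2$ the only smooth projective spectral variety in rank one is $\mathbb P^n$. For the completed ring of operators, by contrast, smooth spectral surfaces of general type exist \cite{KuZ}.

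The lower bound in \eqref{main2} is attained for all $0\le a\le d\le n$ (example \ref{products}). One might expect equality in \eqref{main3}, since it holds whenever one of the two sides is zero. This is false: example \ref{abelian} has $e=1$ and $a=2$, and shows that $e$ is not a birational invariant of the spectral variety. Example \ref{nonelliptic} shows that ellipticity is needed.

When $e(B)>0$ the transformed coefficients lie a priori in a field of quotients of power series. In rank one, over an uncountable field, they can be made regular at the origin (remark \ref{poles}). We do not claim this in higher rank.

\subsection{}

In section 2 we collect the facts on symbols, connections and centralisers that we need, and define the invariants.

In section 3 we prove \eqref{main1} and \eqref{main2} and deduce the results on rings of rank one.

In section 4 we give the examples.

\section{Preliminaries}

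Put $R=k[[x_1,\dots,x_n]]$, $K=\Quot R$ and $D_K=K[\partial_1,\dots,\partial_n]$. Let $\cq$ be the skew field of quotients of $D$. The order and the principal symbol extend multiplicatively to $\cq\setminus\{0\}$, with $\sigma(T)\in K(\xi)=K(\xi_1,\dots,\xi_n)$. In particular, conjugation preserves symbols. For a subspace $W\subset\cq$ we write $W_j$ for its elements of order at most $j$, and $\gr W\subset K(\xi)$ for the associated graded space.

We write $\partial_iT$ for a product in $\cq$ and $\partial_i(f)$ for a derivative. Tensor products without a subscript are over $k$. For a commutative subalgebra $B\subset \cq$, the ring $R\otimes B$ acts on $\cq$ by $(f\otimes b)\cdot T=fTb$.

\subsection{Elliptic rings and their symbols}

\begin{defin}
A commutative $k$-subalgebra $B\subset D$ is {\it elliptic} if it contains operators $P_1,\dots,P_n$ of positive order whose symbols $p_i=\sigma(P_i)$, evaluated at $x=0$, have no common zero in $\mathbb P^{n-1}$.
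\end{defin}

We fix such operators and put $A=k[P_1,\dots,P_n]$. By Nakayama's lemma $R[\xi]$ is finite over $R[p]=R[p_1,\dots,p_n]$. Hence the $p_i$ are algebraically independent over $K$, $\gr A=k[p]$, and $D$ is a finite $R\otimes A$-module. The symbol of any operator in $D_K$ commuting with $A$ belongs to the graded ring
$$
G=\{g\in K[\xi]\mid \{p_i,g\}=0\text{ for all }i\},
$$
where $\{\,,\}$ is the Poisson bracket.

\begin{lemma}\label{symbols}
The ring $G$ is the integral closure of $k[p]$ in $K(\xi)$. It is finite over $k[p]$ and lies in $R[\xi]$. Evaluation at $x=0$ is injective on $G$, and the map $R\otimes G\to R[\xi]$ is injective. If the $p_i$ are constant, then $G=k[\xi]$.
\end{lemma}

\begin{proof}
Extend $\partial_j$ from $K$ to $K(p)$ so that it kills $p_1,\dots,p_n$. Let $\delta_j$ be its unique further extension to the finite extension $K(\xi)$. The derivations $\{p_i,\cdot\}$ and $\sum_j(\partial p_i/\partial\xi_j)\delta_j$ agree on $K(p)$, so they are equal. The Jacobian of $p$ is nonzero. Hence $G$ is the common kernel of the $\delta_j$ in $K[\xi]$, and it contains the integral closure of $k[p]$.

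Conversely, the minimal polynomial of $g\in G$ over $K(p)$ has coefficients in $K[p]$. By minimality they are killed by all $\delta_j$, so they lie in $k[p]$. This proves the first claim. As $R[\xi]$ is normal, $G\subset R[\xi]$.

Evaluation at $0$ is injective on $k[p]$, hence on the domain $G$, which is integral over $k[p]$. It embeds $G$ into the finite $k[p]$-module $k[\xi]$. This gives finiteness and the last claim. In each degree $R\otimes G\to R[\xi]$ is a map of finite free $R$-modules which is injective modulo the maximal ideal, so it is injective.
\end{proof}

\subsection{Connections}

Both parts of the next lemma are standard; for the first see \cite[Prop.~8.9]{Ka}.

\begin{lemma}\label{connections}
i) Let $R'=k[[x_{m+1},\dots,x_n]]$. Let $N$ be a finite $R$-module with commuting $R'$-linear operators $\nabla_1,\dots,\nabla_m$ such that $\nabla_i(fw)=\partial_i(f)w+f\nabla_iw$. Let $N'$ be their common kernel. Then $N=N'[[x_1,\dots,x_m]]=R\otimes_{R'}N'$.

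ii) An ideal of $R\otimes A$ or of $K\otimes A$ which is stable under all derivations $\partial_i\otimes1$ is generated by elements of $A$.
\end{lemma}

\begin{proof}
i) The map $\Pi=\sum_{\nu\in\mathbb Z_{\ge 0}^m}(-x)^\nu\nabla^\nu/\nu!$ is a projector onto $N'$ with kernel $(x_1,\dots,x_m)N$. So $N'$ is finite over $R'$. The formula $w=\sum x^\nu\Pi(\nabla^\nu w)/\nu!$ gives the unique expansion of $w$ with coefficients in $N'$.

ii) It is enough to treat $R\otimes A$. Let $\sum f_j\otimes b_j$ lie in the ideal, with the $f_j$ linearly independent over $k$. The $D$-module $R$ is simple and has endomorphism ring $k$. By the density theorem some operator sends a given $f_j$ to $1$ and the others to $0$. Hence each $b_j$ lies in the ideal.
\end{proof}

By the Leibniz rule, part ii) applies to the annihilator of any $(D,A)$-bimodule or $(D_K,A)$-bimodule.

\begin{lemma}\label{denominators}
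Let $0\ne T\in\cq$ and $T^{-1}AT\subset D$. Then $PT\in D$ for some nonzero $P\in A$. The same holds with $D_K$ in place of $D$.
\end{lemma}

\begin{proof}
The left ideal $I=\{Q\in D\mid QT\in D\}$ is nonzero, and $IA\subset I$. The Hilbert function of $K\otimes_RD/I$ is $O(j^{n-1})$. So $D/I$ is a finite torsion module over $R\otimes A$. By lemma \ref{connections} its annihilator contains a nonzero $P\in A$, and then $P\in I$. The proof for $D_K$ is the same.
\end{proof}

\subsection{Centraliser, normalisation and rank}

Let $Z$ be the centraliser of $A$ in $D$. It is commutative by a theorem of Makar-Limanov; see \cite[2.2]{BEG}, and \cite[4.3]{BEG} for the formal case, which applies because $D$ is finite over $R\otimes A$. Thus $Z$ is also the centraliser of $B$. Since $k[p]\subset\gr B\subset\gr Z\subset G$, both $B$ and $Z$ are finite over $A$. By lemma \ref{denominators},
\begin{equation}\label{centraliser}
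\text{the centraliser of $A$ in $\cq$ is }\Quot Z .
\end{equation}

Let $\bar B\subset\cq$ be the normalisation of $B$, and fix a nonzero $c\in B$ with $c\bar B\subset B$. For $0\neq z\in\bar B$ we have $\sigma(c)\sigma(z)^j\in G$ for all $j$. Since $G$ is noetherian and normal, $\gr\bar B\subset G$. We put
$$
\cR=\bigoplus_{j\ge0}\bar B_js^j,\qquad X=\Proj\cR,\qquad C=\Proj\gr\bar B\subset X .
$$
The algebra $\cR$ is finitely generated. It is normal, because $\cR[s^{-1}]=\bar B[s^{\pm1}]$ is normal and $\cR/s\cR=\gr\bar B$ is a domain. So $X$ is the normalisation of the projective spectral variety of \cite{KOZ}, and $X\setminus C=\Spec\bar B$.

The {\it rank} $r(B)$ is the rank of the finite $B$-module $D/(x_1,\dots,x_n)D$. The fibres of this module are dual to the spaces of common eigenfunctions (see \cite{KOZ}, \cite{BZ}). The rank of a module with a good filtration can be read from the leading term of its Hilbert function. With lemma \ref{symbols} this gives
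\begin{equation}\label{rank}
r(B)=\lim_{j\to\infty}\frac{\binom{j+n}{n}}{\dim B_j}=\rk_{R\otimes B}D=[K(\xi):\Quot(K\otimes\gr B)]
\end{equation}
and $r(B)=[\Quot Z:\Quot B]\,r(Z)$.

\subsection{The invariants}

\begin{defin}
Let $U(B)$ be the degree one part of $\gr\bar B$. Let $V(B)\supset U(B)$ be the intersection of the degree one part of $G$ with $\Quot(\gr B)=\Quot(\gr\bar B)$. Put
$$
u(B)=\dim_kU(B),\qquad d(B)=\dim_kV(B).
$$
Let $Y_0$ be a smooth projective model of $\Spec B$, and let $\alb:Y_0\to J$ be its Albanese morphism. Put $q(B)=\dim J=h^1(Y_0,\co)$ and $a(B)=\dim\alb(Y_0)$.
\end{defin}

Clearly $a(B)=0$ if and only if $q(B)=0$.

The elements of $V(B)$ are vector fields on $\Spec R$. They commute, since the Poisson bracket vanishes on $\gr B$. By lemma \ref{symbols} a basis of $V(B)$ is linearly independent at the origin. So any basis takes the form $\xi_1,\dots,\xi_d$ in suitable formal coordinates. If the $p_i$ are constant, a linear change of coordinates suffices.

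\begin{lemma}\label{dn}
If $r(B)=1$, then $\bar Z=\bar B$ and $d(B)=n$.
\end{lemma}

\begin{proof}
The ring $Z$ is finite over $B$ and has the same field of quotients. By \eqref{rank}, $\Quot G=\Quot(\gr B)$, and the finite extension $K\otimes G\subset K[\xi]$ is birational. The ring $K\otimes G$ is normal, so it equals $K[\xi]$. Hence the degree one part of $G$ has dimension $n$.
\end{proof}

\begin{defin}
A {\it Darboux transformation} of $B$ is a ring $SBS^{-1}$ contained in $D_K$, where $0\ne S\in D_K$. We denote by $e(B)$ the least $e$ such that, in some formal coordinates, some Darboux transformation of $B$ has all its coefficients in the field of quotients of the power series ring in $e$ of the coordinates.
\end{defin}

\begin{nt}\label{symmetry}
In \cite{KZ} the conjugation is written as $F^{-1}BF$ with a PDO $F$. This makes no difference. Lemma \ref{denominators} for $T=S^{-1}$ gives $F=PS^{-1}\in D_K$ with $F^{-1}bF=SbS^{-1}$ for all $b\in B$. If $SBS^{-1}\subset D$, we can take $F\in D$.
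\end{nt}

\section{Theorems}

\subsection{Elimination of variables}

\begin{theo}\label{elimination}
Let $B\subset D$ be an elliptic ring of any rank, with centraliser $Z$.

i) Put $m=u(B)$. Choose coordinates in which $U(B)=\langle\xi_1,\dots,\xi_m\rangle$, and choose $z_i\in\bar B$ with $\sigma(z_i)=\xi_i$ for $i\le m$. Then there is a nonzero $S\in D$ such that
$$
SBS^{-1}\subset K'[\partial_1,\dots,\partial_n],\qquad Sz_iS^{-1}=\partial_i\quad(i\le m),
$$
where $K'$ is the field of quotients of $R'=k[[x_{m+1},\dots,x_n]]$.

ii) We have $e(B)=n-u(Z)$.
\end{theo}

\begin{proof}
We first solve the equations $\partial_iT=Tz_i$. We then expand a nonzero function in terms of the solutions, with exponential polynomials as coefficients. The leading term of this expansion gives $S$.

{\it Step 1.} Consider the $(D,\bar B)$-bimodule $M=D\bar B\subset\cq$. Since $Mc\subset D$, it is finite over $R\otimes A$, and each $M_j$ is finite over $R$. For $i\le m$ put
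$$
\nabla_iT=\partial_iT-Tz_i .
$$
These operators commute and satisfy the Leibniz rule. They preserve each $M_j$, because $\partial_iT$ and $Tz_i$ have the same symbol. Let $M'$ be their common kernel. By lemma \ref{connections},
\begin{equation}\label{descent}
M=R\otimes_{R'}M',\qquad M_j=R\otimes_{R'}M'_j .
\end{equation}
The space $M'$ is stable under left multiplication by $R'[\partial]=R'[\partial_1,\dots,\partial_n]$ and right multiplication by $\bar B$.

{\it Step 2.} Let $\ce\subset R$ be the $R'$-span of the monomials $x^\nu e^{\alpha\cdot x}$, where $\nu\in\mathbb Z_{\ge0}^m$, $\alpha\in k^m$, and only $x_1,\dots,x_m$ are involved. It is a ring, and the monomials are linearly independent over $K'$. Put $L=\Quot\ce$. We say that a $K$-subspace of $KM=K\otimes_{R'}M'$ is {\it defined over $L$} if it is spanned by elements of $LM'$. Any intersection of such subspaces is defined over $L$. We claim that $D_K$ is defined over $L$.

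Let $I$ be a power of a maximal ideal of $A$. The module $M/MI=R\otimes_{R'}(M'/M'I)$ is finite over $R$. The image of $D$ in it is stable under left multiplication by $\partial_1,\dots,\partial_m$. By lemma \ref{connections} this image is generated over $R$ by elements $w$ with $\partial_1w=\dots=\partial_mw=0$.

The $z_i$ act on $M/MI$ through the finite-dimensional algebra $\bar B/I\bar B$. So the series $e^{\pm x\cdot z}$ belong to $\ce\otimes(\bar B/I\bar B)$. The element $w'=e^{x\cdot z}\cdot w$ is killed by all $\nabla_i$, so it lies in $M'/M'I$. Therefore $w=e^{-x\cdot z}\cdot w'$ lies in the image of $\ce M'$. As $MI$ is spanned by $M'I$, the space $D_K+KMI$ is defined over $L$.

It remains to see that the intersection of these spaces, over all $I$, is $D_K$. Put $N=KM/D_K$ and $N^0=\bigcap_INI$. Then $N^0$ is a $(D_K,A)$-bimodule, finite over $K\otimes A$. Suppose $N^0\neq0$. By lemma \ref{connections} ii) its annihilator lies in $K\otimes\mathfrak n$ for some maximal ideal $\mathfrak n\subset A$. So its localisation at the maximal ideal $K\otimes\mathfrak n$ is nonzero. This contradicts Krull's intersection theorem, and the claim follows.

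By \eqref{descent} the space $KM_0$ is also defined over $L$. Hence so is $D_K\cap KM_0=K$. Clearing denominators, we obtain a nonzero function
$$
f\in K\cap\ce M',\qquad\text{where}\quad \ce M'=\bigoplus_{\nu,\alpha}x^\nu e^{\alpha\cdot x}M' .
$$

{\it Step 3.} Choose a total order on the torsion free group $k^m$ compatible with addition. Order the monomials first by $\alpha$ and then lexicographically by $\nu$. This order is compatible with multiplication. It defines leading terms in $\ce$, in $\ce[\partial]$ and in $\ce M'$, with leading coefficients in $R'$, $R'[\partial]$ and $M'$ respectively.

After multiplying $f$ by an exponential, we may assume that its leading term is $x^\nu S_0$, with $0\ne S_0\in M'$. Differentiation does not increase a monomial, and it strictly decreases or kills $x^\nu$. Also, $\cq$ has no zero divisors. Hence, if $Q\in\ce[\partial]$ has leading term $\mu Q_0$, the product $Qf$ has leading term $\mu x^\nu Q_0S_0$.

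Let $0\ne b\in B$. The products $\partial^\gamma f$ form a $K$-basis of $D_K$. They lie in $\ce M'$, and so does $fb$. Thus the coordinates of $fb$ in this basis lie in $L$, and
$$
gfb=Qf\qquad\text{for some nonzero } g\in\ce,\ Q\in\ce[\partial].
$$
Comparing leading coefficients, we get $g_0S_0b=Q_0S_0$ with nonzero $g_0\in R'$ and $Q_0\in R'[\partial]$. So $S_0bS_0^{-1}\in K'[\partial]$. Moreover $S_0z_iS_0^{-1}=\partial_i$, because $S_0\in M'$. The operator $S=S_0c\in D$ proves i).

{\it Step 4.} Part i), applied to $Z$, gives $e(B)\le n-u(Z)$. Conversely, suppose that in some coordinates a Darboux transformation $SBS^{-1}$ commutes with $\partial_1,\dots,\partial_l$. Let $Z'$ be the centraliser of $A'=SAS^{-1}$ in $D_K$. Conjugation preserves symbols, so $k[p]=\gr A'\subset\gr Z'\subset G$, and $Z'$ is finite over $A'$. Hence the elements $S^{-1}\partial_iS$, $i\le l$, commute with $A$ and are integral over $A$. By \eqref{centraliser} they belong to $\bar Z$. Their symbols are $\xi_1,\dots,\xi_l$, so $l\le u(Z)$.
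\end{proof}

\subsection{First order elements and the Albanese dimension}

\begin{theo}\label{albanese}
For every elliptic ring $B\subset D$, of any rank,
$$
u(B)\ge d(B)-a(B).
$$
\end{theo}

We attach to a vector field $v\in V(B)$ a cohomology class $\beta(v)$ which vanishes exactly when $v\in U(B)$. It is the analogue of the velocity of the linear flow on the Jacobian in Krichever's theory. The class comes from the Albanese variety, and we compute it on the curves in one well chosen fibre of a resolution of the cone over $X$.

\begin{proof}
Write $a=a(B)$. We may assume $a<n$. Normalisation and $\gr$ commute with extension of the ground field, so we may also assume that $k$ is uncountable.

Let $\Omega$ be an algebraic closure of $K$. The derivations $\partial_i$ extend uniquely to $\Omega$. For any $k$-variety $W$ they act on the structure sheaf of $W_\Omega$ through the coefficients. They preserve the ideals of subvarieties defined over $k$.

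{\it Step 1.} Put $\hat X=\Spec\cR$ and $\hat C=\{s=0\}=\Spec\gr\bar B$. Then $\hat X$ is normal of dimension $n+1$, the divisor $\hat C$ is integral, and $\hat X\setminus\hat C=\Spec\bar B\times\mathbb G_m$. The function field of $\hat C_\Omega$ is
$$
\cf=\Quot(\Omega\otimes\gr\bar B)\subset\Omega(\xi).
$$
Let $r$ be the degree of this extension and $\Tr:\Omega(\xi)\to\cf$ its trace.

Let $\rho:Y\to\hat X$ be a projective resolution over $k$ such that the rational map $\pi:Y\to Y_0$ is a morphism. A further condition on $Y$ will be imposed in step 6. Write
$$
H=\operatorname{div}(s)=C'+E,
$$
where $C'$ is the strict transform of $\hat C$ and $E$ is exceptional. Put $\varphi=\alb\circ\,\pi:Y\to J$. The variety $C'_\Omega$ is unirational, so $\varphi(C')$ is a point. This point does not depend on $Y$, and we take it as the origin of $J$.

{\it Step 2.} Let $\ch=H^0(Y_\Omega,\co/s\co)$. We claim that restriction to $C'_\Omega$ embeds $\ch$ into $\cf$. This is a case of a well known lemma of Fujita; we include a proof.

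Let $h\in\ch$ vanish on $C'_\Omega$, and let $h_\mu\in\co$ be local lifts of $h$. The functions $f_\mu=h_\mu/s$ have poles only along $E_\Omega$ and differ by regular functions. On a suitable resolution of $Y_\Omega$ the fractional ideal $\co+\co f_\mu$ becomes $\co(E')$, with $E'$ effective and exceptional over $\hat X_\Omega$. The $f_\mu$ trivialise $\co(E')|_{E'}$, so $E'$ is nef over $\hat X_\Omega$. By the negativity lemma \cite[Lemma 3.39]{KM}, an effective exceptional divisor which is relatively nef is zero. So the $f_\mu$ are regular and $h=0$.

From now on $\ch\subset\cf$. The sequence $0\to\co\xrightarrow{s}\co\to\co/s\co\to0$ gives a connecting map
$$
\beta:\ch\to H^1(Y_\Omega,\co).
$$
Since $H^0(Y_\Omega,\co)=\Omega\otimes\cR$, we have
\begin{equation}\label{kernel}
\ker\beta=\Omega\otimes\gr\bar B .
\end{equation}

{\it Step 3.} We show that $\Tr(\Omega[\xi])\subset\ch$. Let $M=D\bar B$ as before, and put $\cm=\Omega\otimes_R\bigoplus_jM_js^j$. Then
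$$
\Omega[\xi]\subset\cm/s\cm\subset\sigma(c)^{-1}\Omega[\xi].
$$
So $\cm$ is a finite $\Omega\otimes\cR$-module. It is free at the generic point of $\hat C_\Omega$, with fibre $\Omega(\xi)$. Left multiplication by $s\partial_i$ defines commuting operators $\Delta_i$ on $\cm$ with
$$
\Delta_i(hw)=s\,\partial_i(h)w+h\Delta_iw .
$$
Modulo $s$, the operator $\Delta_i$ is multiplication by $\xi_i$.

Like connections, such operators pass to pull-backs and duals. So they act on the reflexive sheaf $\cn=(\rho^*\cm)^{\vee\vee}$ on $Y_\Omega$. This sheaf is locally free of rank $r$ on an open set $Y^\circ$ whose complement has codimension at least $3$. In a local frame $\Delta_i=s\partial_i+\Phi_i$. A change of frame by a matrix $\tau$ replaces $\Phi_i$ by
\begin{equation}\label{gauge}
\tau^{-1}(\Phi_i+s\Psi_i)\tau,\qquad \Psi_i=\partial_i(\tau)\tau^{-1}.
\end{equation}
The matrices $\Phi_i$ commute modulo $s$.

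For $g\in\Omega[\xi]$ define $g(\Phi)$ by fixing an order of the factors in each monomial. The functions $\tr g(\Phi)$ glue to a section of $\co/s\co$ over $Y^\circ$. It extends to $Y_\Omega$, since $H$ is Cohen--Macaulay and the missing set has codimension at least $2$ in $H$. At the generic point of $C'_\Omega$ this section equals $\Tr g$. Thus $\Tr g\in\ch$, and the functions $\tr g(\Phi)$ are local lifts of it.

In particular $\ch$ contains $\Omega[\xi]\cap\cf$, and hence $\Omega\otimes V(B)$. By \eqref{kernel}, the kernel of $\beta$ on $\Omega\otimes V(B)$ is $\Omega\otimes U(B)$. We must show that this kernel has codimension at most $a$.

{\it Step 4.} We claim that for $v=\sum v_i\xi_i\in\Omega\otimes V(B)$,
\begin{equation}\label{fromJ}
\beta(v)\in\varphi^*H^1(J_\Omega,\co).
\end{equation}
For a $k$-variety $W$, the map $h\mapsto\sum v_i\partial_i(h)/h$ induces a homomorphism $\kappa:\Pic(W_\Omega)\to H^1(W_\Omega,\co)$. It commutes with pull-back under $k$-morphisms and kills the line bundles defined over $k$.

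By \eqref{gauge}, the classes $r\beta(v)=\beta(\Tr v)$ and $\kappa(\det\cn)$ agree on $Y^\circ$. They are therefore equal, since removing a set of codimension at least $2$ is injective on $H^1(\co)$.

The varieties $Y$ and $Y_0\times\mathbb G_m$ have a common open subset defined over $k$, on which $\pi$ is the projection. So $\det\cn$ is the product of $\pi^*\cl$, for some $\cl\in\Pic((Y_0)_\Omega)$, and a line bundle defined over $k$. Hence $r\beta(v)=\pi^*\kappa(\cl)$. Since $H^1(Y_0,\co)=H^1(J,\co)$, this proves \eqref{fromJ}.

{\it Step 5.} Let $\Gamma\subset H$ be a smooth connected projective curve defined over $k$, with $\Gamma_\Omega\subset Y^\circ$. For $h\in\ch$ let $h|_\Gamma\in\Omega$ and $\beta_\Gamma(h)\in H^1(\Gamma_\Omega,\co)$ be the restrictions of $h$ and $\beta(h)$. Multiplying local lifts, we see that
\begin{equation}\label{leibniz}
\beta_\Gamma(hh')=h|_\Gamma\,\beta_\Gamma(h')+h'|_\Gamma\,\beta_\Gamma(h).
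\end{equation}
We claim that there are points $\theta_1,\dots,\theta_r\in\Omega^n$ such that, for all $g\in\Omega[\xi]$,
\begin{gather}
(\Tr g)|_\Gamma=g(\theta_1)+\dots+g(\theta_r),\label{values}\\
\beta_\Gamma(\Tr g)=0\quad\text{if}\quad dg(\theta_1)=\dots=dg(\theta_r)=0.\label{vanishing}
\end{gather}
Here and below differentials are taken with respect to $\xi$.

The $\Phi_i$ are commuting endomorphisms of the bundle $\cn|_{\Gamma_\Omega}$. Their characteristic polynomials have coefficients in $\Omega$, because $\Gamma$ is projective. So they preserve a full flag in the generic fibre, and hence a full flag of subbundles. On the $j$-th quotient they act by constants, which form the point $\theta_j$. This gives \eqref{values}.

Near each point of $\Gamma_\Omega$ choose a frame of $\cn$ whose restriction to $\Gamma_\Omega$ is adapted to the flag. The $\Phi_i$ and the transition matrices $\tau$ are then triangular modulo the ideal of $\Gamma_\Omega$. This ideal is stable under $\partial_i$, so the same holds for the $\Psi_i$. By \eqref{gauge}, the class $\beta_\Gamma(\Tr g)$ is represented by the cocycle
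$$
\frac{\tr g(\Phi+s\Psi)-\tr g(\Phi)}{s}\bigg|_{\Gamma_\Omega}
=\sum_{j=1}^r\sum_{i=1}^n\frac{\partial g}{\partial\xi_i}(\theta_j)\,(\Psi_i)_{jj}\big|_{\Gamma_\Omega}.
$$
This proves \eqref{vanishing}.

{\it Step 6.} We now choose a fibre of $\rho$. The abelian variety $J$ has countably many proper abelian subvarieties, and none of them contains $\alb(Y_0)$. So a common open subset of $Y_0$ and $\Spec\bar B$ contains a $k$-point whose image $t\in J$ lies in none of them.

Take an irreducible component of $\alb^{-1}(t)$ in this open set; it has dimension at least $n-a$. Let $T\subset\hat X$ be the closure of its product with $\mathbb G_m$. Then $T$ is a cone, so it meets $\hat C$, and $\Lambda=T\cap\hat C$ has dimension at least $n-a$. For every choice of $Y$, the closed set $\rho(\varphi^{-1}(t))$ contains $T$, and $\rho(\varphi^{-1}(0))$ contains $\hat C$. Thus
\begin{equation}\label{twopoints}
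0,\,t\in\varphi(\rho^{-1}(\lambda))\qquad\text{for all }\lambda\in\Lambda(k).
\end{equation}

The symbols $p_1,\dots,p_n$ define a finite map $\hat p:\hat C\to\mathbb A^n_k$ and a map $p:\mathbb A^n_\Omega\to\mathbb A^n_\Omega$. Let $\Sigma$ be the closure of the image under $p$ of the set where $dp$ has rank less than $n-a$. Then $\dim\Sigma<n-a$ by \cite[III, Prop.~10.6]{Ha}. The $k$-points are dense in $\Lambda_\Omega$, so we can fix $\lambda\in\Lambda(k)$ with $\hat p(\lambda)\notin\Sigma$.

Choose $Y$ so that $\rho^{-1}(\lambda)$ is a union of smooth divisors $W_l$. They are projective of dimension $n$ and lie in $H$. Their union is connected by Zariski's main theorem. The set $(W_l)_\Omega\setminus Y^\circ$ has dimension at most $n-2$. Hence the curve $\Gamma_l\subset W_l$ cut out by $n-1$ general hyperplanes over $k$ satisfies the assumptions of step 5.

Let $J'\subset J$ be the sum of the images of the Jacobians of the $\Gamma_l$. By the Lefschetz theorem the Jacobian of $\Gamma_l$ maps onto the Albanese variety of $W_l$. So the map $\rho^{-1}(\lambda)\to J/J'$ is constant on each $W_l$, and therefore constant. By \eqref{twopoints} we get $t\in J'$, hence $J'=J$. Consequently
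\begin{equation}\label{injective}
H^1(J,\co)\longrightarrow\bigoplus_lH^1(\Gamma_l,\co)\quad\text{is injective.}
\end{equation}

{\it Step 7.} Every element of $\ch$ is constant on the connected projective fibre $\rho^{-1}(\lambda)_\Omega$. So by \eqref{values} the points $\theta_j$, with their multiplicities, are the same for all the curves $\Gamma_l$. Let $\theta$ be one of these points and $r_0>0$ its multiplicity. Choose $g\in\Omega[\xi]$ with $g(\theta)=1$ which vanishes, together with $dg$, at all $\theta_j\ne\theta$. Then $(\Tr g)|_{\Gamma_l}=r_0$.

For $f\in\Omega[\xi]\cap\cf$ we have $\Tr(fg)=f\Tr g$. Restricting to $\Gamma_l$, we get $f|_{\Gamma_l}=f(\theta)$. For $f=p_i$ this says that $p(\theta)=\hat p(\lambda)$. So the linear forms $dp_1(\theta),\dots,dp_n(\theta)$ span a space of dimension at least $n-a$. This space meets $\Omega\otimes V(B)$ in a subspace of dimension at least $d(B)-a$.

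Let $v=\sum c_i\,dp_i(\theta)$ belong to the intersection, and put
$$
f=v-v(\theta)-\sum_ic_i\bigl(p_i-p_i(\theta)\bigr)\in\Omega[\xi]\cap\cf .
$$
Then $f(\theta)=0$ and $df(\theta)=0$, and $\beta(f)=\beta(v)$ by \eqref{kernel}. The differential of $fg$ vanishes at every $\theta_j$. By \eqref{vanishing} and \eqref{leibniz},
$$
0=\beta_{\Gamma_l}(\Tr(fg))=\beta_{\Gamma_l}(f\Tr g)=r_0\,\beta_{\Gamma_l}(v)
$$
for all $l$. Now \eqref{fromJ} and \eqref{injective} give $\beta(v)=0$. Hence $u(B)\ge d(B)-a$.
\end{proof}

Since $u(B)\le u(Z)\le d(Z)$, the two theorems give the following.

\begin{corol}\label{bounds}
For every elliptic ring $B$ with centraliser $Z$,
$$
n-d(Z)\le e(B)\le n-d(B)+a(B).
$$
In particular, if $B$ is maximal and $q(B)=0$, for instance if $\bar B$ is a polynomial ring, then $e(B)=n-d(B)$.
\end{corol}

\subsection{Rings of rank one and constant coefficients}

\begin{theo}\label{rankone}
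Let $B\subset D$ be an elliptic ring of rank one. Then $e(B)\le a(B)$, and the following conditions are equivalent:
\begin{enumerate}
\item in suitable coordinates $F^{-1}BF\subset k[\partial_1,\dots,\partial_n]$ for some nonzero $F\in D$;
\item $X\simeq\mathbb P^n$ and $C$ is a hyperplane;
\item $\bar B$ is a polynomial ring;
\item $\Spec B$ is rational;
\item $q(B)=0$;
\item the group $\Cl(\bar B)$ is finitely generated.
\end{enumerate}
For $n\ge2$ they are also equivalent to
\begin{enumerate}
\setcounter{enumi}{6}
\item $X$ has at most rational singularities at the points of $C$.
\end{enumerate}
If the symbols are constant, no change of coordinates is needed in 1. An elliptic ring of arbitrary rank satisfies 1 if and only if its centraliser has rank one and irregularity zero.
\end{theo}

\begin{proof}
The inequality follows from lemma \ref{dn} and corollary \ref{bounds}.

Let $B$ have any rank. If $e(B)=0$, then 1 holds by remark \ref{symmetry}. If 1 holds, then step 4 of the proof of theorem \ref{elimination}, which applies equally to $S=F^{-1}$, gives $u(Z)=n$. By lemma \ref{symbols} the ring $\gr\bar Z$ embeds into $k[\xi]$, so it is generated by $U(Z)$. Hence $\bar Z=k[z_1,\dots,z_n]$, filtered by degree. In particular $r(Z)=1$ and $q(Z)=0$. Conversely, these two conditions give $e(Z)=0$. This proves the last assertion.

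In rank one $\bar Z=\bar B$, so we have also proved $5\Rightarrow1\Rightarrow2$. The implications $2\Rightarrow3\Rightarrow4\Rightarrow5$, $3\Rightarrow6$ and $2\Rightarrow7$ are clear. For the remaining two, take for $Y_0$ a resolution $\nu:Y_0\to X$.

If 6 holds, then $\Pic Y_0$ is finitely generated. Its divisible subgroup $\Pic^0Y_0$ is therefore zero, which is 5.

Suppose that 7 holds and $n\ge2$. Since $R^1\nu_*\co=0$ near $C$, the space $H^1(J,\co)$ pulls back to zero on every curve in a fibre of $\nu$ over $C$. So $\alb$ contracts these curves. The fibres are connected and meet the strict transform of $C$, which is unirational over $\Omega$. Hence $\alb(\nu^{-1}(C))$ is a single point $o$.

If $q(B)>0$, choose $y\in Y_0$ at which $\nu$ is a local isomorphism and $\alb(y)\ne o$. Choose a hyperplane section $\Theta\subset J$ through $\alb(y)$ and not through $o$. Then $\nu(\alb^{-1}\Theta)$ is complete, has dimension $n-1>0$, and lies in the affine variety $X\setminus C$. This is impossible, so 5 holds.
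\end{proof}

\begin{nt}\label{fields}
The implication $5\Rightarrow1$ holds over any field of characteristic zero, which is the setting of \cite{KZ}; ellipticity and $q$ are then understood over the algebraic closure. Indeed, $u(B)$ does not change under extension of the ground field. So $u(B)=n$ and $\bar B=k[z_1,\dots,z_n]$. Step 1 of the proof of theorem \ref{elimination} and lemma \ref{denominators} are valid over $k$, and any nonzero element of $M'$ conjugates $z_i$ to $\partial_i$ for all $i$.
\end{nt}

In rank one it is also easy to decide when two given rings are related by a Darboux transformation.

\begin{prop}\label{classes}
Let $\phi:B\to B'$ be an isomorphism of elliptic rings of rank one in $D$. There is a nonzero $F\in D$ with $\phi(b)=F^{-1}bF$ for all $b\in B$ if and only if $\phi$ preserves principal symbols.
\end{prop}

\begin{proof}
The condition is clearly necessary. Suppose it holds. Then $D$ has two structures of an $R\otimes B$-module, through $B$ and through $\phi$. In both, a nonzero element of $R\otimes B$ multiplies symbols by its leading term in $R\otimes\gr B\subset R[\xi]$. So both modules are torsion free. They are finite of rank one by \eqref{rank}.

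Let $N\neq0$ be the module of homomorphisms from the first to the second. An element $h\in N$ is determined by $h(1)$. For $0\ne Q\in D$ there is a relation $w\cdot Q=w'\cdot1$ with nonzero $w,w'\in R\otimes B$. It shows that $\sigma(h(Q))=\sigma(Q)\sigma(h(1))$ for $h\neq0$. Hence the commuting operators
$$
(\nabla_ih)(Q)=\partial_ih(Q)-h(\partial_iQ)
$$
preserve the finite $R$-modules $\{h\in N\mid\ord h(1)\le j\}$. By lemma \ref{connections} they kill some $h\ne0$. This $h$ is $D$-linear, and $F=h(1)$ satisfies $bF=h(b)=F\phi(b)$.
\end{proof}

\begin{nt}\label{poles}
If $r(B)=1$ and $k$ is uncountable, then $e(B)$ is attained by a ring with regular coefficients. Choose coordinates in which $V(B)=\langle\xi_1,\dots,\xi_n\rangle$ and $U(B)=\langle\xi_1,\dots,\xi_m\rangle$. Then all symbols are constant. The coefficients of the ring in theorem \ref{elimination} i), with their derivatives, generate a $k$-algebra of countable dimension. It has a character $\chi$ with values in $k$. The Taylor map $f\mapsto\sum\chi(\partial^\gamma(f))x^\gamma/\gamma!$ is a differential homomorphism from this algebra to $R'$. It induces a homomorphism $B\to R'[\partial]$ preserving symbols, to which proposition \ref{classes} applies.
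\end{nt}

\section{Examples}

In this section $k=\mathbb C$, and $\wp,\zeta$ are the Weierstrass functions of an elliptic curve $E=\mathbb C/\Pi$.

\subsection{Sharpness of the bounds}

\begin{ex}\label{products}
Let $0\le a\le d\le n$, and let $B$ be the tensor product of the following rings of ordinary differential operators in the variables $x_i$.

For $i\le a$ take the centraliser of the Lam\'e operator $\partial_i^2-2\wp(x_i+x_0)$, where $x_0\notin\Pi$. It is the ring of functions on $E\setminus\{0\}$, and its graded ring is $k[\xi_i^2,\xi_i^3]$. For $a<i\le d$ take $k[\partial_i]$. For $i>d$ take the ring $k[\partial_i^2-x_i]$ of the Airy operator.

It is classical that each factor is its own centraliser. Expanding an operator in the other variables, we see that $Z=B$. The ring $B$ is normal, $a(B)=a$, and
$$
V(B)=\langle\xi_1,\dots,\xi_d\rangle,\qquad U(B)=\langle\xi_{a+1},\dots,\xi_d\rangle .
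$$
So $u(B)=d-a$ and $e(B)=n-d+a$. For $d=n$ the rank is one and $e(B)=a(B)$. For $a=d=0$ we get a polynomial ring from which no variable can be removed.
\end{ex}

\subsection{A ring in one effective variable with an abelian spectral surface}

\begin{ex}\label{abelian}
We construct an elliptic ring of rank one in two variables with $e(B)=1$ whose spectral surface is birational to $E\times E$. The product of two Lam\'e rings has the same function field and $e=2$. So $e$ is not a birational invariant, and \eqref{main3} can be strict. We use the method of free Baker--Akhiezer modules \cite{Na}.

Realise $J\simeq E\times E$ as the quotient of the plane $u_1+u_2+u_3=0$ by its intersection with $\Pi^3$. Let $\varepsilon$ be a primitive cube root of unity, and put
$$
t=\sum_{j=1}^3\zeta(u_j),\qquad\eta=\sum_{j=1}^3\varepsilon^j\zeta(u_j).
$$
Then $t$ is a rational function on $J$, and $\eta$ has constant additive periods. Both have simple poles along the curves $\Gamma_j=\{u_j=0\}$, which meet only at the origin.

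Blow up the origin, and let $C_0$ be the exceptional curve. The leading coefficient $\sum1/u_j$ of $t$ along $C_0$ has simple zeros at the two points $(\varepsilon^{\pm1}:\varepsilon^{\pm2}:1)$. The leading coefficient $\sum\varepsilon^j/u_j$ of $\eta$ vanishes at the point with the minus signs and not at the other. Blow up these two points. We get a surface $Y$ with exceptional curves $N_\pm$, and we keep the names of strict transforms.

Now $t:Y\to\mathbb P^1$ is a morphism, with fibre $F_\infty=C_0+\Gamma_1+\Gamma_2+\Gamma_3$ over $\infty$. The poles of $\eta$ are bounded by $H=F_\infty+N_+$. We have $C_0^2=-3$, $\Gamma_j^2=N_\pm^2=-1$ and $K_Y=C_0+2N_++2N_-$. Hence
$$
H\cdot C_0=H\cdot N_-=H^2=1,\qquad H\cdot\Gamma_j=H\cdot N_+=0 .
$$
The restrictions of $t$ and $\eta$ form a basis of the sections of $\co(H)|_{C_0}$. The first of them vanishes at $C_0\cap N_+$.

Let $\mathcal P_y$ be the flat line bundle on $J$ whose sections are the functions $f$ with $fe^{y\eta}$ periodic. Its restriction to $\Gamma_3\simeq E$ is $\co([(\varepsilon-\varepsilon^2)y]-[0])$, and similarly for $\Gamma_1$ and $\Gamma_2$. Put $y=y_0+x_2$, with $y_0\ne0$ small and $x_2$ near $0$. Then all three restrictions are nontrivial. Consider on $Y$ the bundles
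$$
\cl_j=\mathcal P_y\otimes\co\bigl((j+2)H+N_++N_-\bigr).
$$

A section of $\cl_j|_H$ vanishes on each $\Gamma_i$. It also vanishes on $N_+$, where the degree is $-1$. So it vanishes at four points of $C_0$, where the degree is $j+4$. Thus $h^0(\cl_j|_H)\le\max(j+1,0)$. As $h^0(\cl_j)=0$ for $j\ll0$, we obtain
\begin{equation}\label{count}
h^0(\cl_{-1})=0,\qquad h^0(\cl_j)\le\binom{j+2}{2}\quad(j\ge0).
\end{equation}
Next, $\cl_0^2=6$, $\cl_0\cdot K_Y=4$ and $\chi(\co_Y)=0$, so $\chi(\cl_0)=1$. Also $h^2(\cl_0)=0$, since the image of $K_Y-\cl_0$ in $J$ is numerically $-2\sum\Gamma_j$. Hence $h^0(\cl_0)=1$. Choose a generator $f$ depending holomorphically on $x_2$. Its restriction to $C_0$ is nonzero, because $h^0(\cl_{-1})=0$.

Put $\psi=fe^{x_1t+y\eta}$. Its derivatives in $x$ have the form $\partial^\gamma(\psi)=f_\gamma e^{x_1t+y\eta}$, with $f_\gamma\in H^0(\cl_{|\gamma|})$. On $C_0$ we have $f_\gamma=ft^{\gamma_1}\eta^{\gamma_2}$. So the $f_\gamma$ with $|\gamma|\le j$ are linearly independent for each $x_2$. By \eqref{count} they form a basis of $H^0(\cl_j)$.

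Consequently, for $b\in H^0(Y,\co(jH))$ there is a unique $L_b\in D_j$ with $L_b(\psi)=b\psi$. Its symbol in degree $j$ is $b|_{C_0}$, written as a form in $\xi_1=t|_{C_0}$ and $\xi_2=\eta|_{C_0}$. These operators form a commutative ring $B\simeq H^0(Y\setminus H,\co)$, and $L_t=\partial_1$.

After contracting $N_+$, the fibres of $t$ become a pencil with one base point, and $H$ is the pull-back of one of its members. By Zariski's theorem, a linear system with finite base locus has a base point free multiple \cite[Rem.~2.1.32]{La}. So some section of some $\co(jH)$, $j>0$, does not vanish at $C_0\cap N_+$. The corresponding symbol is not divisible by $\xi_1$, and $B$ is elliptic.

Since $H$ is nef and $H^2=1$, we have $\Quot B=\mathbb C(Y)$ and $\dim B_j\ge h^0(jH)\sim j^2/2$. Thus $r(B)=1$ by \eqref{rank}, and $a(B)=2$. The coefficients do not depend on $x_1$, and $e(B)\neq0$ by theorem \ref{rankone}. So $e(B)=1$.
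\end{ex}

\subsection{A non-elliptic ring}

\begin{ex}\label{nonelliptic}
The ring $B=k[\partial_2,\ \partial_1\partial_2-x_1]$ is a polynomial ring with constant, algebraically independent symbols. It has rank one, since the common eigenfunction is unique up to a scalar when the eigenvalue of $\partial_2$ is nonzero. We show that no Darboux transformation $SBS^{-1}$ has constant coefficients.

Suppose one has, in some coordinates. Then $\xi_2$ and $\xi_1=\xi_1\xi_2/\xi_2$ are constant in these coordinates, so we may use the original ones. Multiplying $S$ on the left by an exponential of $x_2$, we may assume that $S$ commutes with $\partial_2$. Its coefficients then do not depend on $x_2$. After cancelling a power of $\partial_2$, its class $S_0$ modulo $\partial_2$ is nonzero. We have
$$
S(\partial_1\partial_2-x_1)=(\partial_1\partial_2+c_1\partial_1+c_2\partial_2+c_3)S,\qquad c_i\in k .
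$$
Modulo $\partial_2$ this reads $-S_0x_1=(c_1\partial_1+c_3)S_0$. Comparing symbols gives $c_1=0$ and $c_3=-x_1$, which is absurd.
\end{ex}

\end{document}
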